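\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Pee}{\mathcal{P}}
\newcommand{\Gee}{\mathcal{G}}
\newcommand{\Bee}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\case}[1]{\medskip\noindent\framebox{#1.}}

\begin{document}
\title{The sharp range and rate for traces of powers of random matrices over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
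Let $M$ be a Haar random element of $GL_n$, $SL_n$, $U_n$, $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$ over the integers of a local field with residue field $\F_q$. Pirani proved that the first $d$ traces of powers of $M$ equidistribute, subject to the necessary congruences, when $d$ is below a certain fraction of its natural limit. We determine the exact range. Put $D=2d$ for $U_n$ and $D=d$ otherwise. The total variation distance tends to zero if and only if $n-D\to\infty$, and its order of magnitude is $q^{-3(n-D)/2}$ for $5n/6\le D\le n$. This holds over every non-archimedean local field, including those of residue characteristic two. We also improve the upper bound for all $D\le n$. For positive powers in $GL_n$ and residue characteristic $p\ge5$, we find the distance up to polynomial factors whenever $d\asymp n$. The exponent contains an extra term when $n/d$ is close to a multiple of $p$.
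\end{abstract}

\section{Introduction}

By a theorem of Diaconis and Shahshahani \cite{DS94}, the traces $\tr(M),\ldots,\tr(M^d)$ of a large random complex unitary matrix are close to independent Gaussians. Johansson \cite{Joh97} and Johansson and Lambert \cite{JL21} obtained super-exponential rates. Gorodetsky and Rodgers \cite{GR21} found analogs for the finite classical groups, with uniform variables in place of Gaussians. For $GL_n(\F_q)$ they give a very strong bound when $d<c_qn$. They also give a second bound \cite[Theorem 1.4]{GR21}, which puts the first $d$ coefficients of the characteristic polynomial within $O(dq^{d-n})$ of uniform. Single traces of much higher powers are treated in \cite{GK23}.

Pirani \cite{Pir24} studied the question over the integers $\Ol$ of an unramified extension of $\mathbb{Q}_p$, with $p$ odd. If $\sigma$ is the Frobenius, the \emph{trace datum}
$$
\big(\tr(M^i)-1_{p|i}\,\sigma(\tr(M^{i/p}))\big)_{i\le d}
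$$
lies in $\prod_{i\le d}i\Ol$. For $GL_n$ and $SL_n$ one may use $d_1$ negative and $d_2$ positive powers, where $d=d_1+d_2$. Pirani's bound for the distance of this datum from uniform has, for $GL_n$, the leading term
\begin{equation}\label{eq_old}
q^{d-\frac{n^2}{2d}}\Big(1+\frac1{q-1}\Big)^n\binom{n+d}{n}.
\end{equation}
Even for large $q$, \cite[Theorems 1.3--1.7]{Pir24} reach only $d<n/\sqrt2$ for $GL_n$ and $SL_n$, and half of the natural range for the other groups.

We obtain the whole range. From now on $\Ol$ is the ring of integers of an arbitrary non-archimedean local field, with uniformizer $\pi$ and residue field $\F_q$ of characteristic $p$. The group $G$ is one of the connected reductive $\Ol$-groups
$$
GL_n,\quad SL_n,\quad U_n,\quad Sp_{2n},\quad SO_{2n+1},\quad SO^\pm_{2n},
$$
where $U_n$ is defined by the unramified quadratic extension. Implied constants depend only on $q$ unless indicated otherwise.

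\begin{definition}
Write $\det(1-tM)=\sum_i c_i(M)t^i$. For $GL_n$ and $SL_n$ fix $d_1,d_2\ge0$ with $d_1+d_2=d$ and put
$$
c(M)=\big(c_1(M^{-1}),\ldots,c_{d_1}(M^{-1}),c_1(M),\ldots,c_{d_2}(M)\big).
$$
For the other groups put $c(M)=(c_1(M),\ldots,c_d(M))$. Let $D=2d$ for $U_n$ and $D=d$ otherwise, so that $c(M)\in\Ol^D$. We denote by $\TV$ the total variation distance between the law of $c(M)$, for Haar random $M\in G(\Ol)$, and the Haar measure of $\Ol^D$.
\end{definition}

In Pirani's setting, $\TV$ equals the distance of the trace datum from uniform (Lemma \ref{lem_data}). For $1\le D\le n$ write $n=kD+r$ with $0\le r<D$, and set
\begin{equation}\label{eq_E}
E=(2k+1)n-(k^2+k+1)D=(k^2-1)D+(2k+1)r=\frac{n^2-D^2+r(D-r)}{D}.
\end{equation}
Then $E\ge k^2-1$ and $E\ge3(n-D)$. The latter is an equality when $D\ge n/2$.

\begin{theorem}\label{thm_upper}
For $1\le D\le n$ we have $\TV\ll q^{-E/2}$, except that for $SO_{2n}^\pm$ the bound is $q^{-(E-k)/2}$.
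\end{theorem}

\begin{theorem}\label{thm_threshold}
If $n$ is large in terms of $q$ and $5n/6\le D\le n$, then
$$
\TV\asymp q^{-3(n-D)/2}.
$$
For fixed $q$ and any sequence $D=D(n)$, we have $\TV\to0$ if and only if $n-D\to\infty$.
\end{theorem}

One may ask whether $q^{-E/2}$ is the true order for every $D$. The next theorem shows that this is false, and gives the correct exponent.

\begin{theorem}\label{thm_rate}
Let $G=GL_n$, $d_1=0$ and $d\le n$.
\begin{enumerate}
\item If $d$ is large in terms of $q$, then $\TV\gg q^{-(E+d+k)/2}$. In particular, $\log_q\TV\sim-n^2/(2d)$ when $d\to\infty$ and $d=o(n)$.
\item Let $p$ be odd. Let $P$ be the largest power of $p$ dividing $k(k+1)$, choose $\kappa\in\{k,k+1\}$ divisible by $P$, and put
$$
\delta=\max\Big(0,\ \frac{P-1}{P+1}\,d-|n-\kappa d|\Big).
$$
If $P\ne3$ and $d$ is large in terms of $q$ and $k$, then
$$
d^{-1/2}q^{-(E+\delta)/2}\ll_k\TV\ll_k d\,q^{-(E+\delta)/2}.
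$$
\end{enumerate}
\end{theorem}

\begin{rem}
Since $q^{-E/2}\le q^{D/2-n^2/(2D)}$, Theorem \ref{thm_upper} also improves \eqref{eq_old} in the range where the latter is useful. All three theorems hold for the finite groups $G(\F_q)$ as well. There Theorem \ref{thm_threshold} removes the logarithmic gap left by \cite[Theorem 1.4]{GR21}, as far as total variation is concerned.

We do not obtain the exact exponent in Theorem \ref{thm_rate}(2) when $p=2$ or $P=3$. For the other groups, and for mixed positive and negative powers, we prove matching lower bounds only when $D\ge5n/6$.
\end{rem}

As in \cite{Pir24}, we pass from $\F_q$ to $\Ol$ at the matrices where the differential of $c$ is onto. We bound the proportion of the remaining matrices by counting orbits. Over $\F_q$ we start from the products of $L$-functions found in \cite{GR21}, and estimate them in mean square on a circle where just one factor is critical. The lower bounds come from test functions with controlled moments. Theorem \ref{thm_rate} uses an exact function field version of the induction of Robert and Sargos \cite{RS06}. The term $\delta$ reflects the concentration of wild Kloosterman sums found by Sawin \cite{Saw22}.

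Sections \ref{sec_background} and \ref{sec_prelim} collect background and elementary lemmas. Section \ref{sec_min} bounds the loss in lifting. Theorems \ref{thm_upper} and \ref{thm_threshold} are proved in Section \ref{sec_all}, and Theorem \ref{thm_rate} in Section \ref{sec_gl}.

\section{Preliminary background}\label{sec_background}

Throughout, $A$ is a uniformly random element of $G(\F_q)$, $\mathfrak g$ is the Lie algebra over $\F_q$, and $\psi$ is a fixed non-trivial additive character of $\F_q$. Norms and inner products on finite sets refer to the uniform probability measure.

\subsection{Characteristic polynomials as divisors}

We encode the eigenvalues of $A$ by an effective divisor $f_A$ of degree $n$ on an open curve $X\subset\mathbb P^1$ over $\F_q$. We also fix a modulus $\mm$ supported outside $X$, and a completely multiplicative function $\eta$ on the effective divisors of $X$.
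\begin{enumerate}
\item For $GL_n$ and $SL_n$, let $X=\mathbb G_m$, let $f_A$ be the divisor of eigenvalues, and let $\eta=1$. We take $\mm=(d_1+1)[0]+(d_2+1)[\infty]$, omitting a point if its $d_i$ is zero. We write $\det f$ for the product of the geometric points of $f$.
\item For $U_n$, let $X$ be the norm one torus, that is, $\mathbb G_m$ with Frobenius $x\mapsto x^{-q}$. Its complement is one point $v_0$ of degree $2$. Again $f_A$ is the divisor of eigenvalues. We take $\mm=(d+1)v_0$ and $\eta(f)=(-1)^{\deg f}$.
\item For $Sp$ and $SO$, the eigenvalues are $x_1^{\pm1},\ldots,x_n^{\pm1}$, with an extra $1$ in odd dimension. Let $X$ be the affine $y$-line, $f_A=\prod(y-x_i-x_i^{-1})$ and $\mm=(d+1)[\infty]$. At a closed point $v$, let $1+\eta(v)$ be the number of distinct roots of $x^2-yx+1$ in the residue field.
\end{enumerate}
In the last case $\eta$ is a non-trivial Dirichlet character modulo $y^2-4$, trivial on constants. Explicitly, on polynomials $f$ prime to $y^2-4$ it is the quadratic character of $f(2)f(-2)$ for odd $q$, and $(-1)^{\mathrm{Tr}(f'(0)/f(0))}$ for even $q$.

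Choose a coordinate $T$ on $\mathbb P^1$ whose pole lies in $X$. Let $V_j$ be the space of polynomials in $T$ of degree at most $j$, with $V_j=0$ for $j<0$. We regard its elements as binary forms of degree $j$, and divisibility refers to forms. An effective divisor is a non-zero form up to a scalar. We fix one form for each divisor, denote it by the same letter, and write $|f|=q^{\deg f}$.

Put $N=\deg\mm\in\{D+1,D+2\}$ and $R=\F_q[T]/(\mm)$. The elements of $R^\times$ of order prime to $p$ form a group $\Omega\supset\F_q^\times$. They lie in a reduced subalgebra of dimension at most $2$. The group $\Gamma=R^\times/\Omega$ has order $q^D$ and is isomorphic to the group of $1$-units of $R$.

\begin{lem}
There is a bijection $\F_q^D\to\Gamma$ which takes $c(A)$ to the class of $f_A$ for every $A$.
\end{lem}

\begin{proof}
For $GL_n$ and $SL_n$, the rational function $\det(1-A/x)$ equals $1$ at $\infty$. Up to a scalar it is $f_A$ divided by a form independent of $A$. Hence $c_1(A),\ldots,c_{d_2}(A)$ record the $1$-unit part of $f_A$ at $\infty$, up to a fixed translation. The coefficients $c_i(A^{-1})$ do the same at $0$. For $U_n$ the argument applies over $\F_{q^2}$. For $Sp$ and $SO$, put $y=t+t^{-1}$. Then $t$ is a local parameter at $y=\infty$, and $\det(1-tA)$ is a fixed $1$-unit times $f_A(y)/y^n$.
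\end{proof}

Let $1+\Delta$ be the density of the class of $f_A$ on $\Gamma$. The distance of $c(A)$ from uniform is $\frac12\|\Delta\|_1$, and
\begin{equation}\label{eq_fourier}
\Delta=\sum_{1\ne\chi\in\widehat\Gamma}\EE[\chi(f_A)]\,\overline\chi .
\end{equation}

\subsection{Distribution over finite fields}

For a completely multiplicative function $\chi$, let $L(u,\chi)=\sum_f\chi(f)u^{\deg f}$, summed over the effective divisors of $X$. Put $\eta_i=1$ for even $i$ and $\eta_i=\eta$ for odd $i$, and define
$$
Z^+(u,\chi)=\prod_{i\ge0}L(u/q^{i+1},\chi\eta_i),\qquad Z^-(u,\chi)=\prod_{i\ge0}L(u/q^{i+1},\chi\eta_{i+1}).
$$
Formulas of the following kind are due to \cite{GR21}. We include a derivation that covers even $q$.

\begin{prop}\label{prop_Z}
We have $\EE\chi(f_A)=[u^n]Z^+(u,\chi)$ for $GL_n$, $U_n$, $Sp_{2n}$ and $SO_{2n+1}$. For $SO_{2n}^\pm$ one replaces $Z^+$ by $Z^+\pm Z^-$. For $SL_n$ one replaces it by $\sum_\omega Z^+(u,\chi\cdot\omega\circ\det)$, where $\omega$ runs over the characters of $\F_q^\times$.
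\end{prop}

\begin{proof}
Suppose a class function on a finite connected reductive group depends only on semisimple parts. Then its mean is the average, over $w$ in the Weyl group, of its means on the tori $T_w(\F_q)$. See \cite[\S7]{DL76} or \cite[Chapter 12]{DM91}. For our groups other than $SL_n$, $T_w$ is a product over the cycles of a permutation or a signed permutation.

Write $L(u,\chi)=\exp\sum_jS_j(\chi)u^j/j$. For $GL_n$ and $U_n$, a $j$-cycle contributes the group $X(\F_{q^j})$. The mean of $\chi$ on it is $S_j(\chi)/(q^j-1)$ and $S_j(\chi)/(q^j-(-1)^j)$, respectively. For $Sp$ and $SO$, a $j$-cycle of sign $\pm$ contributes the group $\{x^{q^j\mp1}=1\}$, with mean
$$
\frac{S_j(\chi)\pm S_j(\chi\eta)}{q^j\mp1}.
$$
After averaging over the sign, if there is one, we get $\sum_{i\ge0}q^{-(i+1)j}S_j(\chi\eta_i)$ in every case. The exponential formula for cycles now gives $Z^+$.

Half the difference of the two signed means is the same series with $\eta_{i+1}$. So weighting each signed permutation by the product of its signs gives $Z^-$. For $SO_{2n}^\pm$ that product is required to be $\pm1$, which gives $Z^+\pm Z^-$. The case of $SL_n$ follows from $GL_n$ by orthogonality.
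\end{proof}

We use Weil's theorem in the following form \cite[Chapter 9]{Ros02}. Let a ray class character of $\mathbb P^1$ modulo $\mathfrak n$ be non-trivial on divisors of degree zero. Then its $L$-function, with the factors at $\mathfrak n$ removed, is a polynomial of degree at most $\deg\mathfrak n-2$, and its inverse roots have absolute value at most $\sqrt q$. For $1\ne\chi\in\widehat\Gamma$ this applies to every factor in Proposition \ref{prop_Z}. The degrees are at most $D$ for $GL_n$, $SL_n$ and $U_n$. For $Sp$ and $SO$,
\begin{equation}\label{eq_degrees}
\deg L(u,\chi)\le D-1,\qquad\deg L(u,\chi\eta)\le D+1.
\end{equation}

\section{Preliminary results}\label{sec_prelim}

\subsection{Trace data and lifting}

\begin{lem}\label{lem_data}
The vector $(\tr(M^i))$, over the exponents $i$ under consideration that are prime to $p$, is within $\TV$ of uniform. In the setting of \cite{Pir24}, the distance of the trace datum from uniform equals $\TV$.
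\end{lem}

\begin{proof}
By Newton's identities, $\tr(M^i)+ic_i$ is an integer polynomial in $c_1,\ldots,c_{i-1}$. This proves the first claim. It also shows that the $i$-th entry of the trace datum has the form $-ic_i+F_i(c_1,\ldots,c_{i-1})$. The congruences of \cite[\S3.2]{Pir24}, applied to companion matrices, show that $F_i$ takes values in $i\Ol$. So the map from coefficients to trace data is a triangular bijection $\Ol^d\to\prod i\Ol$ which preserves Haar measure. The same holds for $M^{-1}$, and over the quadratic extension.
\end{proof}

Let $\partial c_A:\mathfrak g\to\F_q^D$ be the differential of $Y\mapsto c(A(1+Y))$ at $0$. We call $A$ \emph{critical} if $\partial c_A$ is not onto. The next lemma is the lifting argument of \cite{Pir24}.

\begin{lem}\label{lem_lift}
We have $\frac12\|\Delta\|_1\le\TV\le\frac12\|\Delta\|_1+\Pr[A\text{ is critical}]$.
\end{lem}

\begin{proof}
Reduction modulo $\pi$ gives the lower bound. Since $G$ is smooth, the lifts of an element of $G(\Ol/\pi^j)$ to $G(\Ol/\pi^{j+1})$ are $A_0(1+\pi^jY)$, where $A_0$ is one lift and $Y\in\mathfrak g$. Their images are $c(A_0)+\pi^j\partial c_A(Y)$. So if $M$ is conditioned to reduce to a non-critical $A$, induction on $j$ shows that $c(M)$ is uniform on its residue class. Replacing the conditional law by the uniform one also for critical $A$ changes the law of $c(M)$ by at most $\Pr[A\text{ is critical}]$. The resulting law is at distance $\frac12\|\Delta\|_1$ from Haar measure.
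\end{proof}

\subsection{Test functions}

For $2<J\le\infty$, H\"older's inequality gives $|\langle\Delta,\Phi\rangle|\le\|\Delta\|_1^{1-2/J}\|\Delta\|_2^{2/J}\|\Phi\|_J$. Consequently
\begin{equation}\label{eq_holder}
\|\Delta\|_2\ll q^{-E/2}\ll|\langle\Delta,\Phi\rangle|\quad\Longrightarrow\quad\TV\gg q^{-E/2}\,\|\Phi\|_J^{-J/(J-2)}.
\end{equation}
One of the moments we need is bounded by the following count. The factorization in its proof is the usual one for Cayley's cubic surface; compare \cite{HB03}.

\begin{lem}\label{lem_cayley}
There are $O(q^{2m})$ quadruples of squarefree binary forms of degree $m$ with
$$1/g_1+1/g_2=1/g_3+1/g_4.$$
\end{lem}

\begin{proof}
An irreducible form cannot divide exactly one $g_i$. So, up to scalars, $g_i=\prod_{I\ni i}u_I$, where $I$ runs over the eleven subsets of $\{1,2,3,4\}$ of size at least two and the $u_I$ are pairwise coprime. Choose complementary pairs $I,I'$ with $\deg u_I+\deg u_{I'}$ maximal. Since $\sum|I|\deg u_I=4m$, the other nine forms have total degree at most $4m/3$.

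Grouping the terms according to $I$ and $I'$ turns the equation into $B/u_I=B'/u_{I'}$, where $B$ and $B'$ depend only on the other nine forms and the scalars. If $B\ne0$, this determines the coprime forms $u_I$ and $u_{I'}$. There are $O((m+1)^9q^{4m/3})$ such solutions. If $B=0$, the two $g_i$ in each pair agree up to sign, which gives $O(q^{2m})$ solutions.
\end{proof}

\subsection{Lattices}

A submodule of $\F_q[t]^J$ of rank $j$ has a reduced basis $b_1,\ldots,b_j$, meaning that $\deg\sum a_ib_i=\max\deg(a_ib_i)$ for all $a_i\in\F_q[t]$ \cite{Len85}. Its \emph{height} $H=\sum\deg b_i$ is the largest degree of a maximal minor of a basis. Thus passing to a submodule of index $q^e$ adds $e$ to the height. For $J\le4$, reduced bases give two bounds:
\begin{enumerate}
\item[(L1)] There are $O((H+1)^4q^{JH})$ submodules of rank $j$ and height $H$.
\item[(L2)] If such a submodule contains $j$ independent vectors of degree at most $x$, then it contains $O(q^{jx-H})$ vectors of degree at most $x$.
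\end{enumerate}

\section{The minimal polynomial of a critical matrix}\label{sec_min}

For $Sp$ and $SO$, let $V$ be the natural module and $B$ its bilinear form. The radical of $B$ is zero, except for $SO_{2n+1}$ with $p=2$.

\begin{lem}\label{lem_critical}
Let $A$ be critical. For $GL_n$, $SL_n$ and $U_n$, its minimal polynomial has degree at most $D$. For $Sp$ and $SO$, its minimal polynomial on $V/\mathrm{rad}(B)$ has degree at most $2D$.
\end{lem}

\begin{proof}
If $\varepsilon^2=0$, then
$$
\det\big(1-t(A(1+\varepsilon Y))^{\pm1}\big)=\det(1-tA^{\pm1})\Big(1\mp\varepsilon\sum_{i\ge1}t^i\,\tr(A^{\pm i}Y)\Big).
$$
So for $G\ne U_n$ there is a non-zero $\phi=\sum a_ix^i$, supported on the exponents under consideration, with $\tr(\phi(A)Y)=0$ for all $Y\in\mathfrak g$. For $GL_n$ this means $\phi(A)=0$. For $SL_n$ it means that $\phi(A)$ is scalar, which suffices because $\phi$ has no constant term.

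For $U_n$ we have $\overline{\tr(A^iY)}=-\tr(A^{-i}Y)$. An $\F_q$-linear relation therefore has the same shape, with $\phi=\sum_{i\le d}(a_ix^i-\overline{a_i}x^{-i})$. As $\mathfrak g$ spans all matrices over $\F_{q^2}$, we get $\phi(A)=0$.

For $Sp$ and $SO$, write $B(a,b)=\pm B(b,a)$. The map $Y:v\mapsto B(v,a)b\mp B(v,b)a$ lies in $\mathfrak g$, and $\tr(\phi(A)Y)=B((\phi(A)-\phi(A^{-1}))b,a)$. Hence the non-zero polynomial $x^d(\phi(x)-\phi(1/x))$ annihilates $A$ on $V/\mathrm{rad}(B)$.
\end{proof}

\begin{prop}\label{prop_critical}
For $D\le n$, the probability that $A$ is critical is $O(q^{n-D-E})$ for $GL_n$, $SL_n$ and $U_n$, and $O(q^{n-D-E+3k})$ for the other groups. In all cases it is $O(q^{-E/2})$.
\end{prop}

\begin{proof}
The last claim follows from the others, since $n-D\le E/3$ and $k^2\le E+1$.

Let $n_i$ be the column lengths of the Jordan partitions of $A$, taken over all eigenvalues. Their number is the degree of the minimal polynomial, and the commutant of $A$ has dimension $\sum n_i^2$. We shall use
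\begin{equation}\label{eq_square}
n_i^2=(2k+1)n_i-k(k+1)+(n_i-k)(n_i-k-1),
\end{equation}
whose last term is at least $\max(0,3n_i-3k-4)$. We also use that the number of similarity classes of $n\times n$ matrices is $[u^n]\prod_{i\ge1}(1-qu^i)^{-1}\ll q^n$.

\case{$GL_n$, $SL_n$ and $U_n$}
Let $GL_n(\F_q)$ act on all matrices, and $U_n(\F_q)$ on Hermitian matrices, by conjugation. In both cases the orbits correspond to similarity classes over $\F_q$. For $U_n$ this is Lang's theorem, since centralizers in $GL_n$ are connected. Burnside's lemma gives $\EE\,q^{\sum n_i^2}\ll q^n$. If $A$ is critical, pad the list $(n_i)$ with zeros to length $D$. Then \eqref{eq_square} gives $\sum n_i^2\ge E+D$, and Markov's inequality finishes the proof. Passing to $SL_n$ costs a factor $q-1$.

\case{$Sp_{2n}$, and $SO$ with $p$ odd}
Let $G(\F_q)$ act on the alternating forms on $V$. We claim that there are $O(q^n)$ orbits.

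For $Sp_{2n}$, over any field, $B$ and a second alternating form have a common pair of complementary totally isotropic subspaces \cite{Sch76}. So the orbit is determined by the similarity class of an $n\times n$ matrix.

For $SO$, alternating forms are elements of $\mathfrak{so}(V)$. An $O(V)$-orbit is determined by its similarity class and at most one sign for each size of nilpotent Jordan block \cite[Chapter IV, \S2]{SS70}. If the nilpotent part has dimension $j$, this leaves $e^{O(\sqrt j)}$ choices for that part. The invariant factors of the invertible part are polynomials in $x^2$, which leaves $O(q^{n-j/2})$ choices. Summing over $j$ proves the claim.

Let $b=b(A)$ be the number of Jordan blocks with eigenvalue $\pm1$. Over $\overline{\F}_q$, such a block of size $j$ fixes at least $\lfloor j/2\rfloor$ independent alternating forms. Indeed, its companion matrix is a specialization of diagonalizable companion matrices with $\lfloor j/2\rfloor$ pairs of mutually inverse eigenvalues. The invariant bilinear forms on $V$ have dimension $\sum n_i^2$. Those on a single block have dimension $j$ if the eigenvalue is $\pm1$, and $0$ otherwise. The forms pairing different blocks contribute half of their dimension to the alternating forms. Hence $A$ fixes a space of alternating forms of dimension at least $\frac12(\sum n_i^2-b)$.

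If $A$ is critical, pad $(n_i)$ to length $2D$. As $b$ is a sum of at most two of the $n_i$, \eqref{eq_square} gives
$$
\tfrac12\Big(\sum n_i^2-b\Big)\ge E+D+b-3k-4.
$$
Only the bound $2D$ on the degree of the minimal polynomial was used here. By Burnside's lemma,
\begin{equation}\label{eq_weighted}
\EE\big[q^{b(A)}1_{\deg\min(A)\le2D}\big]\ll q^{n-D-E+3k}.
\end{equation}

\case{$SO$ with $p=2$}
The action on $V/\mathrm{rad}(B)$ identifies $SO_{2n+1}(\F_q)$ with $Sp_{2n}(\F_q)$, so \eqref{eq_weighted} applies. The group $O^\pm_{2n}(\F_q)$ is a point stabilizer for the action of $Sp_{2n}(\F_q)$ on the quadratic forms with polarization $B$. The mean of a non-negative class function of $Sp_{2n}(\F_q)$ on this stabilizer is at most its mean on $Sp_{2n}(\F_q)$, weighted by the number of fixed forms. Two fixed forms differ by the square of an invariant linear form, so this weight is at most $q^{b(A)}$. Now apply \eqref{eq_weighted} and pass to the subgroup of index two.
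\end{proof}

\section{Traces and characteristic polynomial for the classical groups}\label{sec_all}

\subsection{The mean square discrepancy}

\begin{prop}\label{prop_L2}
For $D\le n$ we have $\|\Delta\|_2\ll q^{-E/2}$, with an extra factor $q^{k/2}$ for $SO_{2n}^\pm$.
\end{prop}

\begin{proof}
It suffices to treat one of the $O(1)$ products in Proposition \ref{prop_Z}. For $1\ne\chi\in\widehat\Gamma$, write it as $Z(u)=\prod_{i\ge0}L_i(u/q^{i+1})$. Let $D_i$ be the bound for $\deg L_i$ given in Section \ref{sec_background}. Then
$$
Z(q^{k+1/2}z)=L_k(q^{-1/2}z)H(z),\qquad H(z)=\prod_{i\ne k}L_i(q^{k-i-1/2}z).
$$
If $|\gamma|\le1<\rho$, then $|1-\rho\gamma|\le\rho|1-\gamma/\rho|$. By Weil's theorem it follows that
\begin{equation}\label{eq_reflect}
|L_i(q^{-1/2}\rho e^{\mathrm i\theta})|\le\rho^{D_i}|L_i(q^{-1/2}\rho^{-1}e^{\mathrm i\theta})|\qquad(\rho>1).
\end{equation}
Take $|z|=q^{\pm1/4}$ and apply \eqref{eq_reflect} to the factors with $i<k$. Every factor is then evaluated at a point $v$ with $|v|\le q^{-|i-k|-1/4}$. There we have the trivial bound $|L_i(v)|\le(1-|v|)^{-1}(1-q|v|)^{-1}$, and the product of these bounds is $O(1)$. Hence
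$$
|H(z)|\ll q^a|z|^{a'},\qquad a=\sum_{i<k}(k-i)D_i,\quad a'=\sum_{i<k}D_i.
$$
By Cauchy's estimate, $|[z^j]H|\ll q^{a-|j-a'|/4}$, uniformly in $\chi$.

The coefficient $[z^j]L_k(q^{-1/2}z)$ vanishes for $j>D+1$. For $j\le D+1$ it is $q^{-j/2}$ times a sum of $\chi(f)$ over divisors of degree $j$, with bounded weights independent of $\chi$. Each class of $\Gamma$ contains $O(1)$ such divisors, because $N\ge D+1$. By Parseval's identity, the sum of $|[z^j]L_k(q^{-1/2}z)|^2$ over $\chi\neq1$ is $O(q^D)$. The triangle inequality now gives
$$
\Big(\sum_{\chi\ne1}|[u^n]Z|^2\Big)^{1/2}\ll q^{D/2+a-(k+1/2)n}.
$$
We have $a\le Dk(k+1)/2$ for $Z^+$, and by \eqref{eq_degrees} this bound increases by $\lceil k/2\rceil$ for $Z^-$. The proposition follows from \eqref{eq_fourier} and \eqref{eq_E}.
\end{proof}

\subsection{A test function}

Put $m=n+2-N\in\{n-D,n-D+1\}$. In this subsection $5n/6\le D\le n$, so that $q^{-E/2}\asymp q^{-3m/2}$.

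Let $\ell:R\to\F_q$ be the coefficient of $T^{N-1}$ in the reduced representative. The pairing $\ell(ab)$ is perfect, and the annihilator of $V_j$ is $V_{N-2-j}$. Let $\sss$ be the sum of the points outside $X$, to which we add the divisor of zeros of $y^2-4$ for $Sp$ and $SO$. Thus $\deg\sss\le3$. For a squarefree divisor $g$ of degree $m$ prime to $\sss$, define
$$
\phi_g(f)=\sum_{\zeta\in\Omega}\psi(\ell(\zeta f/g)).
$$
This is a function on $\Gamma$. Its mean is zero, because $R^\times$ is invariant under translation by the non-zero nilradical of $R$.

Let $w(e)$, $w^-(e)$ and $w^*(e)$ be the coefficients of $\chi(e)u^{\deg e}$ in $\prod_{i\ge1}L(u/q^i,\chi\theta_i)$, where $\theta_i$ is $\eta_i$, $\eta_{i+1}$ and $1$, respectively. Then $|w|,|w^-|\le w^*$. Also $\sum_{\deg e=j}w^*(e)\ll1$, since the only singularity of $\prod_{i\ge1}L(u/q^i,1)$ in $|u|<q$ is a simple pole at $1$.

\begin{lem}\label{lem_mean}
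There is a constant $C>0$, depending only on $q$ and the type of $G$, such that for large $n$
$$
\EE\phi_g(f_A)=C\sum_{e:\ g|e}\frac{w(e)}{|e|}+O(q^{-N/2}).
$$
\end{lem}

\begin{proof}
Separate the factor $i=0$ in Proposition \ref{prop_Z} and compare coefficients. This gives
\begin{equation}\label{eq_conv}
\EE\phi_g(f_A)=\frac q{q-1}\sum_{\deg e\le n}\frac1{|e|}\,\EE_{b\in V_{n-\deg e}}\big[W_e(b)\phi_g(eb)\big].
\end{equation}
Here $W_e(b)=0$ if $b$ vanishes at a point outside $X$. Otherwise $W_e(b)$ equals $(q-1)w(e)1_{\det(eb)=1}$ for $SL_n$, $w(e)\pm w^-(e)\eta(b)$ for $SO_{2n}^\pm$, and $w(e)$ for the remaining groups. In all cases $W_e(b)$ depends only on $b$ modulo $\sss$ and is $O(w^*(e))$. For $\deg e\le n-3$, its mean is a fixed positive multiple of $w(e)$.

The terms of \eqref{eq_conv} with $2(\deg e+3)\ge N$ contribute $O(q^{-N/2})$. Fix any other $e$, and fix $\zeta\in\Omega$. Translating $b$ by multiples of $\sss$ shows that the mean of $W_e(b)\psi(\ell(\zeta eb/g))$ vanishes unless
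$$
\zeta e\sss\equiv ga\pmod\mm\quad\text{for some }a\in V_{\deg(e\sss)-m}.
$$
Suppose this holds. The element $\zeta$ satisfies a monic quadratic equation over $\F_q$. Homogenizing gives a congruence modulo $\mm$ between $ga$ and $e\sss$, of degree at most $2\deg(e\sss)<N$. It is therefore an equality. So the rational function $ga/(e\sss)$ is algebraic over $\F_q$, and equals some $\zeta_0\in\F_q$.

Now $(\zeta-\zeta_0)e\sss\equiv0$. Each point of $\mm$ has multiplicity at least two in $\mm$ and exactly one in $e\sss$. Hence $\zeta-\zeta_0$ is nilpotent, so $\zeta=\zeta_0\in\F_q^\times$. It follows that $g|e$.

Conversely, if $\zeta\in\F_q^\times$ and $g|e$, then $\zeta eb/g\in V_{N-2}$ and the phase is $1$ for all $b$. These terms give the stated sum, and completing it costs $O(q^{-N/2})$.
\end{proof}

\begin{prop}\label{prop_test}
Let $\Phi=q^{-m/2}\sum_g\eta(g)\phi_g$, summed over all $g$ as above. If $m$ and $n$ are large in terms of $q$, then $|\langle\Delta,\Phi\rangle|\gg q^{-3m/2}$ and $\|\Phi\|_4\ll1$.
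\end{prop}

\begin{proof}
For a closed point $v$ of $X$, put $z_v=\prod_{i\ge1}(1-\eta_i(v)|v|^{-i-1})$. By multiplicativity,
$$
\sum_{e:\ g|e}\frac{w(e)}{|e|}=\prod_vz_v^{-1}\cdot\prod_{v|g}(1-z_v),
$$
and the first product converges to a positive number. If $\eta(v)=1$, then $z_v\le1-|v|^{-2}$. If $\eta(v)=-1$, then $z_v\ge(1+|v|^{-2})(1-|v|^{-3})$. In both cases $\eta(v)(1-z_v)\ge|v|^{-2}(1-|v|^{-1})^2$.

The generating function of the weights $\prod_{v|g}(1-|v|^{-1})^2$ is
$$
\prod_{v\nmid\sss}\big(1+(1-|v|^{-1})^2u^{\deg v}\big)=\frac{F(u)}{1-qu},
$$
where $F$ is holomorphic for $|u|<q^{-1/2}$ and $F(1/q)>0$. So for large $m$ these weights sum to $\gg q^m$. The main terms in Lemma \ref{lem_mean} therefore contribute $\gg q^{-3m/2}$ to $\EE\Phi(f_A)$. The errors contribute $O(q^{(m-N)/2})=O(q^{-3m/2-n/12})$. Since $\Phi$ has mean zero, the first claim follows.

For the second, use the triangle inequality over $\zeta$ and extend the mean from $R^\times$ to $R$. This bounds $\|\Phi\|_4^4$ by $O(q^{-2m})$ times the number of solutions of $1/g_1+1/g_2\equiv1/g_3+1/g_4\pmod\mm$. As $3m<N$, this congruence is an equality, and Lemma \ref{lem_cayley} applies.
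\end{proof}

\subsection{Joint distribution of traces}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Combine Lemma \ref{lem_lift} with Propositions \ref{prop_critical} and \ref{prop_L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold}]
The upper bound is Theorem \ref{thm_upper} with $k=1$. When $n-D$ exceeds a constant, the lower bound follows from Propositions \ref{prop_L2} and \ref{prop_test} and from \eqref{eq_holder} with $J=4$. Discarding coordinates of $c$ cannot increase $\TV$. Hence $\TV\gg1$ for all larger $D$, including $D>n$. This proves the lower bound and the necessity of $n-D\to\infty$. Sufficiency follows from Theorem \ref{thm_upper}, because $E-k\ge2(n-D)-1$.
\end{proof}

\section{Traces and characteristic polynomial for $GL_n$: the exact rate}\label{sec_gl}

Let $G=GL_n$ and $d_1=0$. We now take $R=\F_q[t]/(t^{d+1})$, $\Gamma=1+tR$ and $f_A=\det(1-tA)$. This changes $\Delta$ only by a translation. Let $\ell$ be the coefficient of $t^d$, and let $\ord$ be the $t$-adic valuation. Let $\Pee_s$ be the set of polynomials of degree at most $s$ with constant term $1$. A character of $\Gamma$ is \emph{primitive} if it is non-trivial on $1+t^d\F_q$. For a function $\theta$ on the primitive characters, put
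$$
\theta^\vee=q^{-d/2}\sum_{\chi\text{ primitive}}\theta(\chi)\overline\chi.
$$

\subsection{The Fourier coefficients}

For primitive $\chi$ put
$$
\lambda_s(\chi)=q^{-s/2}\sum_{g\in\Pee_s}\chi(g),\qquad\Lambda(z)=\sum_{s=0}^{d-1}\lambda_sz^s,\qquad\epsilon=\lambda_{d-1}.
$$
Then $L(q^{-1/2}z,\chi)=(1-q^{-1/2}z)\Lambda(z)$. The functional equation for primitive even Dirichlet characters modulo $t^{d+1}$ says that $|\epsilon|=1$ and $\lambda_s=\epsilon\overline{\lambda_{d-1-s}}$. It implies
$$
L(q^{j-1/2}z,\chi)=-\epsilon\,q^{jd-1/2}z^d\,\frac{1-q^{1/2-j}/z}{1-q^{-1/2-j}/z}\,L(q^{-j-1/2}/z,\overline\chi).
$$
Apply this for $1\le j\le k$ in $Z^+(q^{k+1/2}z,\chi)$. The fractions telescope, and we get
\begin{equation}\label{eq_coefficient}
\EE\chi(f_A)=(-\epsilon)^kq^{-(E+d+k)/2}\,[z^r]\,\Theta(z)\Lambda(z)C(z),\qquad\Theta(z)=\frac{(1-q^{-1/2}z)(1-q^{-1/2}/z)}{1-q^{-k-1/2}/z}.
\end{equation}
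Here Laurent coefficients are taken on $|z|=1$, and
$$
C(z)=\prod_{j\ge1}L(q^{-j-1/2}z,\chi)\prod_{j=1}^kL(q^{-j-1/2}/z,\overline\chi)=\sum_{a,b}C_{a,b}\,\chi(a/b)z^{\deg a-\deg b}.
$$
The numbers $C_{a,b}$ are non-negative and independent of $\chi$, and $C_{1,1}=1$. By the bound for $w^*$, their sum over $\deg a=i$ and $\deg b=j$ is $O(q^{-(i+j)/2})$. Formula \eqref{eq_coefficient} holds for any $k\ge1$, provided that $r=n-kd$ and $E$ is defined by \eqref{eq_E}.

\begin{lem}\label{lem_corr}
Let $\Gee\subset\Pee_s$ consist of polynomials of degree exactly $s$, and let $\lambda_\Gee=q^{-s/2}\sum_{g\in\Gee}\chi(g)$. Suppose that either $s=r$ and $\theta=\epsilon^k\lambda_\Gee$, or $s=d-1-r$ and $\theta=\epsilon^{k+1}\overline{\lambda_\Gee}$. Then
$$
|\langle\Delta,\theta^\vee\rangle|\ge q^{-(E+k)/2}\Big(\frac{|\Gee|}{4q^s}-O(q^{-(d-s)/4})\Big).
$$
\end{lem}

\begin{proof}
In the first case write $\Theta\Lambda=\Theta_1(z)L(q^{-1/2}z,\chi)$. In the second write $\Theta\Lambda=\epsilon z^{d-1}\Theta_2(z)L(q^{-1/2}/z,\overline\chi)$, and replace $(z,\chi)$ by $(1/z,\overline\chi)$, which transposes the $C_{a,b}$. The constant terms of $\Theta_1$ and $\Theta_2$ are $1$ and $1-q^{-k-1}$. In both cases the inner product is therefore $\pm(1-q^{-1})q^{-(E+k)/2}$ times
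$$
\sum_{j,a,b}\vartheta_jC_{a,b}\ \EE_{\chi\text{ primitive}}\big[\chi(a/b)\,\lambda^\circ_{s-j-\deg a+\deg b}\,\overline{\lambda_\Gee}\big],
$$
where $\vartheta_0\ge1/2$, $\vartheta_j\ll q^{-|j|/2}$ and $\lambda_i^\circ=q^{-i/2}\sum_{\deg g=i}\chi(g)$.

The sums $\lambda_i^\circ$ and $\lambda_\Gee$ have mean square $O(1)$. So the terms with $|j|+\deg(ab)\ge d-s$ contribute $O(q^{-(d-s)/4})$. Every other term expands into means of $\chi(ag/bg')$, where $ag$ and $bg'$ have degree less than $d$. Such a mean vanishes unless $ag\equiv bg'\pmod{t^d}$, so it equals $1_{ag=bg'}$. Comparing degrees shows that equality forces $j=0$. Thus these terms are non-negative, and the one with $a=b=1$ is $\vartheta_0|\Gee|q^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rate}(1)]
Take $s=\min(r,d-1-r)$ and let $\Gee$ be as large as possible. For large $d$, Lemma \ref{lem_corr} gives $|\langle\Delta,\theta^\vee\rangle|\gg q^{-(E+k)/2}$. By the Cauchy--Schwarz inequality $\|\theta^\vee\|_\infty\ll q^{d/2}$, and the lower bound follows. The asymptotic follows from this and Theorem \ref{thm_upper}.
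\end{proof}

\subsection{Exponential sums with fractional powers}

From now on $p$ is odd and constants may depend on $k$. As $\Gamma$ is a $p$-group, $g^\alpha$ is defined for $\alpha\in\mathbb Z_p$. For $y\in R$ put
$$
S_\alpha(y;s)=q^{-s/2}\sum_{g\in\Pee_s}\psi(\ell(yg^\alpha)).
$$
For $\tau\in\F_q^\times$ let $\widehat\Gamma_\tau$ be the set of characters with $\chi(1+at^d)=\psi(\tau a)$ for all $a\in\F_q$. Define $K_j^\tau=q^{-(d-1)/2}\sum_{\chi\in\widehat\Gamma_\tau}\epsilon^j\overline\chi$. For $0\le i<d$ we have $(\epsilon^k\lambda_i)^\vee=q^{-1/2}\sum_\tau\Phi_i^\tau$, where by the functional equation
\begin{equation}\label{eq_two}
\Phi_i^\tau(x)=q^{-i/2}\sum_{g\in\Pee_i}K_k^\tau(x/g)=q^{-(d-1-i)/2}\sum_{g\in\Pee_{d-1-i}}K_{k+1}^\tau(xg).
\end{equation}
The next lemma is a standard stationary phase computation. It holds for all $k,d\ge1$.

\begin{lem}\label{lem_phase}
Let $\tau\in\F_q^\times$, $x\in\Gamma$ and $y\in R^\times$ be uniform. If $p\nmid k$, then $|\Phi_i^\tau(x)|$ has the law of $|S_{-1/k}(y;i)|$. If $p\nmid k+1$, it has the law of $|S_{1/(k+1)}(y;d-1-i)|$.
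\end{lem}

\begin{proof}
The sum $\sum_{x\in\Gamma}\chi(x)\psi(-\tau\ell(x))$ equals $q^{(d+1)/2}\epsilon(\chi)$ for $\chi\in\widehat\Gamma_\tau$, and vanishes for other $\chi$. Let $\chi\in\widehat\Gamma_\tau$ and $h=\lceil d/2\rceil$. The map $w\mapsto1+w+w^2/2$ is an isomorphism $t^hR\to1+t^hR$. So there is $x_\chi\in\Gamma$ with
$$\chi(1+w+w^2/2)=\psi(\tau\ell(x_\chi w))\qquad(w\in t^hR).$$
Averaging over $1+t^{d+1-h}R$ removes from the sum all $x$ not of the form $x_\chi(1+w+w^2/2)$. Hence
\begin{equation}\label{eq_gauss}
\epsilon(\chi)=\gamma_\tau\,\chi(x_\chi)\psi(-\tau\ell(x_\chi)),\qquad\gamma_\tau=q^{-(d+1)/2}\sum_{w\in t^hR}\psi(-\tau\ell(w^2)/2),
\end{equation}
and $|\gamma_\tau|=1$. If $p\nmid j$, the same $x_\chi$ serves for $\chi^j\in\widehat\Gamma_{j\tau}$. So $\epsilon(\chi)^j/\epsilon(\chi^j)$ is constant on $\widehat\Gamma_\tau$. By Fourier inversion, $K_j^\tau(x)$ is a constant of modulus one times $\psi(-j\tau\ell(x^{1/j}))$. Insert this in \eqref{eq_two} and put $y=-j\tau x^{1/j}$.
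\end{proof}

Let $e_\alpha(s,d)$ and $e^*_\alpha(s,d)$ be the means of $|S_\alpha(y;s)|^4$ over $R$ and over $R^\times$. Then
$$
e_\alpha(s,d)=q^{-2s}\,\#\{g_i\in\Pee_s:g_1^\alpha+g_2^\alpha\equiv g_3^\alpha+g_4^\alpha\bmod t^{d+1}\},
$$
so $e_\alpha(s,d)$ is non-increasing in $d$. Following the idea of \cite{RS06}, we combine this monotonicity with duality.

\begin{lem}\label{lem_RS}
Let $P=1$ and $\alpha\in\{-1/k,1/(k+1)\}$. Then $e^*_\alpha(s,d)\le s+1$ for $d>2s$.
\end{lem}

\begin{proof}
Separating the multiples of $t$ gives
\begin{equation}\label{eq_rec}
e_\alpha(s,d)=(1-q^{-1})e^*_\alpha(s,d)+q^{-1}e_\alpha(s,d-1).
\end{equation}
By monotonicity, $e^*_\alpha(s,d)\le e_\alpha(s,d)\le e_\alpha(s,2s)$ for $d>2s$. We prove $e_\alpha(s,2s)\le s+1$ for both exponents by induction on $s$. The case $s=0$ is trivial.

Since $g\mapsto g^\alpha$ permutes the $1$-units modulo $t^{s+1}$, we have $e_\alpha(s,s)=q^s$. Iterating \eqref{eq_rec} from $2s$ down to $s$ gives
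$$
e_\alpha(s,2s)\le1+\max_{s<d\le2s}e^*_\alpha(s,d).
$$
Let $\alpha'$ be the other exponent and put $s'=d-1-s$. By Lemma \ref{lem_phase}, $e^*_\alpha(s,d)=e^*_{\alpha'}(s',d)$. In the maximum we have $s'<s$ and $d>2s'$, so this is at most $s$ by induction.
\end{proof}

If $\Gee$ is as large as possible in Lemma \ref{lem_corr}, then $\lambda_\Gee=\lambda_s-q^{-1/2}\lambda_{s-1}$. Taking $s=\min(r,d-1-r)$, Lemmas \ref{lem_phase} and \ref{lem_RS} give $\|\theta^\vee\|_4^4\ll d$. By \eqref{eq_holder}, $\TV\gg d^{-1/2}q^{-E/2}$. Together with Theorem \ref{thm_upper}, this proves Theorem \ref{thm_rate}(2) for $P=1$.

\subsection{Moments when $p$ divides $k(k+1)$}

Assume now that $P\ge5$, and put $\nu=\lfloor d/(P+1)\rfloor$. Let $(\alpha,s_0)$ be $(1/(k+1),\,d-1-r)$ if $\kappa=k$, and $(-1/k,\,r)$ if $\kappa=k+1$. In both cases
$$
\alpha=1+P\beta\ \text{ with }\beta\in\mathbb Z_p^\times,\qquad\delta=\max(0,s_0-2\nu)+O(1).
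$$
The linearization \eqref{eq_linear} and part (b) below are versions of the stationary phase analysis in \cite{Saw22}.

\begin{lem}\label{lem_wild}
Let $0\le s<d$ and $Q=q^{s/2-\nu}$. Regard $S=S_\alpha(\cdot\,;s)$ as a function on $R^\times$.
\begin{enumerate}
\item[(a)] $\|S\|_1\ll Q^{-1}$.
\item[(b)] If $s=d-1$, then $\|S\|_\infty\ll Q$.
\item[(c)] If $s\le3\nu$, then $\|S\|_3^3\ll\max(1,Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $s\ge\nu$. Write an element of $\Pee_s$ as $g+w$, where $g\in\Pee_\nu$ and $w$ lies in the span $W$ of $t^{\nu+1},\ldots,t^s$. Since $w^{P+1}=0$ in $R$,
\begin{equation}\label{eq_linear}
(g+w)^\alpha=g^\alpha+\mathcal T_g(w),\qquad\mathcal T_g(w)=g^{P\beta}w+\beta g^{\alpha-P}w^P.
\end{equation}
The map $\mathcal T_g$ is additive and preserves $\ord$, so it is injective. Let $\mathcal N(y)$ be the number of $g$ for which $\psi(\ell(y\,\cdot))$ is trivial on $\mathcal T_g(W)$. Then $|S(y)|\le Q\,\mathcal N(y)$ for all $y\in R$.

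(a) The mean of $\mathcal N$ over $R$ is $q^\nu/|W|=Q^{-2}$, which gives the claim. For $s<\nu$ the trivial bound $|S|\le q^{s/2}$ suffices.

(b) Let $y$ be a unit. Suppose that $\mathcal N(y)$ counts $g$ and $g'$ with $i=\ord(g-g')<\nu$. Take $w=at^{d-Pi}\in W$ with $a\in\F_q$. We have $\ord(g^\beta-g'^\beta)=i$ and $i+P(d-Pi)>d$. So $\mathcal T_g(w)-\mathcal T_{g'}(w)$ runs over $t^d\F_q$ as $a$ varies. But $\psi(\ell(y\,\cdot))$ is non-trivial there, a contradiction. Hence $\mathcal N(y)\le q$.

(c) Let $J\in\{3,4\}$. By orthogonality, the mean of $|S|^J$ over $R$ is at most $q^{-Js/2}\mathcal M$, where $\mathcal M$ counts the solutions of $\sum_{i\le J}\mathcal T_{g_i}(w_i)=0$ with $g_i\in\Pee_\nu$ and $w_i\in W$. We claim that
\begin{equation}\label{eq_count}
\mathcal M\ll q^{Js-(P-1)\nu}+\sum_{0\le j<J}q^{(J-j)\nu+j(s-\nu)}.
\end{equation}
For $s\ge2\nu$, this bounds the mean by $O(Q^{J-2}(1+q^{s-(P+1-J)\nu}))$. Taking $J=3$ proves (c) for $2\nu\le s\le3\nu$. If $2\le s<2\nu$, we use the monotonicity of $e_\alpha(s,d)$ to lower $d$ to $(P+1)\lfloor s/2\rfloor$. There the bound with $J=4$ is $O(1)$, so $\|S\|_3\le\|S\|_4\ll1$. The case $s\le1$ is trivial.

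It remains to prove \eqref{eq_count}. Put $w_i=t^{\nu+1}a_i$ and $\xi_i=g_i^\beta\in\F_q[[t]]$. Every solution satisfies
\begin{equation}\label{eq_system}
\sum_i\xi_i^Pa_i\equiv-\beta\,t^{(P-1)(\nu+1)}\sum_ig_i^{\alpha-P}a_i^P\pmod{t^{P\nu}}.
\end{equation}
Write $a_i=\sum_{0\le l<P}t^lb_{l,i}^P$. The vectors $b_l\in\F_q[t]^J$ have degree at most $(s-\nu)/P$. For $\zeta\in\F_q[[t]]^J$ we have $\sum_i\zeta_i^Pa_i=\sum_lt^l(b_l\cdot\zeta)^P$. The non-zero terms on the right have distinct valuations, so
\begin{equation}\label{eq_rows}
\ord(b_l\cdot\zeta)\ge\frac1P\ord\Big(\sum_i\zeta_i^Pa_i\Big)-1\qquad\text{for all }l.
\end{equation}
Let $j$ be the rank of $b_0,\ldots,b_{P-1}$. The case $j=0$ contributes $q^{J\nu}$.

\case{$j=J$}
Fix the $g_i$, in one of $q^{J\nu}$ ways. By \eqref{eq_system} and \eqref{eq_rows}, each $b_l$ lies in the lattice defined by $\ord(b\cdot\xi)\ge(1-1/P)\nu-1$. Its height is at least $(1-1/P)\nu-1$. By (L2) there are $O(q^{J(s-\nu)-(P-1)\nu})$ choices for the $b_l$. This gives the first term of \eqref{eq_count}.

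\case{$1\le j<J$}
Let $\Bee$ be the saturation of the span of the $b_l$, and let $H$ be its height. Let $q^e$ be the index of their $\F_q[[t]]$-span in $\Bee\otimes\F_q[[t]]$. By the Hermite normal form there are $O((e+1)^jq^{(j-1)e})$ possibilities for this span. Its intersection with $\Bee$ has height $H+e$. By (L1) and (L2), the number of tuples $(b_l)$ with given $H$ and $e$ is
\begin{equation}\label{eq_tuples}
\ll(H+1)^4(e+1)^3\,q^{JH+(j-1)e}\,q^{j(s-\nu)-P(H+e)}.
\end{equation}

Fix such a tuple. Since $\Bee$ is saturated, projection to some $j$ coordinates maps $\Bee\otimes\F_q[[t]]$ isomorphically onto $\F_q[[t]]^j$. Fix the $g_i$ at the other coordinates, in one of $q^{(J-j)\nu}$ ways. Take two distinct solutions, put $\zeta=\xi-\xi'$, and write $\min_i\ord\zeta_i=\nu-h$. Then $h\ge0$, because $\ord\zeta_i=\ord(g_i-g_i')$. Subtracting the two instances of \eqref{eq_system} gives $\ord\sum_i\zeta_i^Pa_i\ge P\nu-h$. By \eqref{eq_rows},
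$$
\ord(b_l\cdot\zeta)\ge\nu-h/P-1\qquad\text{for all }l.
$$
The projected $b_l$ span a module containing $t^e\F_q[[t]]^j$. Hence $\nu-h+e\ge\nu-h/P-1$, that is, $h/P\le(e+1)/(P-1)$. Every difference $\zeta$ therefore satisfies $\ord(b_l\cdot\zeta)\ge\nu-1-(e+1)/(P-1)$ for all $l$. By the Smith normal form, this leaves $O(q^{e+je/(P-1)})$ values of $\zeta$ modulo $t^{\nu+1}$. The number of solutions obeys the same bound, since $\xi_i$ modulo $t^{\nu+1}$ determines $g_i$.

Now multiply by \eqref{eq_tuples}. The exponent of $q^H$ is $J-P<0$, and that of $q^e$ is $j+j/(P-1)-P<0$, because $j\le3$ and $P\ge5$. So the sums over $H$ and $e$ converge, and we get the $j$-th term of \eqref{eq_count}.
\end{proof}

\subsection{Joint distribution of traces}

\begin{proof}[Proof of Theorem \ref{thm_rate}(2) for $P\ge5$]
We begin with the upper bound. As a function of $\chi$, the coefficient $[z^j]\Theta C$ is the Fourier transform of a signed measure on $\Gamma$ of total variation $O(q^{-|j|/2})$. By \eqref{eq_coefficient} and Lemmas \ref{lem_phase} and \ref{lem_wild}(a), the primitive characters contribute to $\Delta$ a function of $L^1$ norm
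$$
\ll q^{-E/2}\sum_{0\le s<d}q^{-|s-s_0|/2}q^{\nu-s/2}\le d\,q^{\nu-(E+s_0)/2}.
$$
Every other non-trivial character is primitive for some $d-i$ in place of $d$. We apply the same bound with $n$ and $k$ unchanged. Then $E$ increases by $(k^2+k+1)i$, $s_0$ decreases by at most $(k+1)i$, and $\nu$ does not increase. The sum over $i$ is therefore dominated by $i=0$. Together with Proposition \ref{prop_L2}, this gives $\|\Delta\|_1\ll d\,q^{-(E+\delta)/2}$.

Since $k\ge2$, we have $E-2(n-d)=(k-1)^2d+(2k-1)r\ge d\ge\delta$. So by Proposition \ref{prop_critical}, critical matrices have probability $O(q^{-(E+\delta)/2})$. Lemma \ref{lem_lift} gives the upper bound. For the lower bound we distinguish two cases.

\case{$s_0\le3\nu$}
Here $s_0\le d/2$. Apply Lemma \ref{lem_corr} with $s=s_0$, with the power of $\epsilon$ that is prime to $p$, and with $\Gee$ as large as possible. Lemmas \ref{lem_phase} and \ref{lem_wild}(c), for the lengths $s_0$ and $s_0-1$, give $\|\theta^\vee\|_3^3\ll q^{\delta/2}$. By \eqref{eq_holder} with $J=3$, we get $\TV\gg q^{-(E+\delta)/2}$.

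\case{$s_0>3\nu$}
Put $s=d-1-s_0$ and $N_1=d-\lfloor d/P\rfloor$. Let $\Gamma_0=\Gamma^P(1+t^{N_1}R)$, where $\Gamma^P$ is the subgroup of $P$-th powers. By \eqref{eq_gauss}, $\epsilon(\chi)^\kappa=\gamma_\tau^\kappa\chi(x_\chi^\kappa)$ on $\widehat\Gamma_\tau$. The element $x_\chi^\kappa\in\Gamma^P$ depends only on $x_\chi$ modulo $t^{\lfloor d/P\rfloor+1}$, which is determined by the values of $\chi$ on $1+t^{N_1}R$. So $\epsilon^\kappa1_{\widehat\Gamma_\tau}$ depends only on $\chi|_{\Gamma_0}$, and $K_\kappa^\tau$ is supported on $\Gamma_0$. Also $K_k^\tau=\Phi_0^\tau$ and $K_{k+1}^\tau=\Phi_{d-1}^\tau$. Lemmas \ref{lem_phase} and \ref{lem_wild}(b) therefore give $\|K_\kappa^\tau\|_\infty\ll q^{d/2-\nu}$.

We claim that only $O(q^s)$ pairs $g,g'\in\Pee_s$ have $g/g'\in\Gamma_0$. Write $g=\sum_{l<P}t^lb_l^P$ and $g'=\sum_{l<P}t^lb_l'^P$, and put $N_2=\lfloor N_1/P\rfloor$. If $g\equiv g'\xi^P\pmod{t^{N_1}}$, then $b_l\equiv b'_l\xi\pmod{t^{N_2}}$ for all $l$. The vectors $(b_l,b'_l)$ have degree at most $s/P$. By (L1) and (L2), the number of tuples of rank one is
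$$\ll\sum_H(H+1)^4q^{2H+s-PH}\ll q^s.$$
For rank two, fix $\xi$ modulo $t^{N_2}$. The vectors then lie in a lattice of height $N_2$, so (L2) gives $O(q^{N_2+2s-PN_2})$ tuples in total. This is $O(q^s)$, because
$$
s\le\frac{P-2}{P+1}\,d+O(1)\le\Big(1-\frac1P\Big)^2d+O(1)=(P-1)N_2+O(1).
$$

By the claim and the Cauchy--Schwarz inequality, the polynomials of degree exactly $s$ in $\Pee_s$ meet $\gg q^s$ cosets of $\Gamma_0$. Let $\Gee$ contain one from each of these cosets. Apply Lemma \ref{lem_corr} with the factor $\epsilon^\kappa$. As $d-s>3\nu$ is large, $|\langle\Delta,\theta^\vee\rangle|\gg q^{-E/2}$. On the other hand,
$$
\theta^\vee(x)=q^{-(s+1)/2}\sum_\tau\sum_{g\in\Gee}K^\tau_\kappa(xg^{\mp1}),
$$
and different $g$ give disjoint supports. Hence $\|\theta^\vee\|_\infty\ll q^{(d-s)/2-\nu}\ll q^{\delta/2}$, and $\TV\gg q^{-(E+\delta)/2}$.
\end{proof}

\end{document}
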